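\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}

\title{Euclidean Metric Repair, One Pivot at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Euclidean Metric Violation Distance (EMVD) asks for $n$ points in $\R^d$ that
contradict as few entries as possible of a given table of squared distances.
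Fan recently proved that a $(1+\eps)$-approximation can be found
deterministically with $f(d,\eps)(n+L)^{O(1)}$ bit operations, where $L$ is the
length of the input. We give a simpler proof of the full theorem. The algorithm
is a loop of at most $d+1$ rounds. Each round computes an additive
approximation, picks one of its points as a pivot by a greedy rule, and fixes
the distance from every point to that pivot. This replaces the search for a
subspace in which the optimum is concentrated, and the recursion built on that
search. One family of pairwise independent samples provides all the
derandomization.
\end{abstract}

\section{Introduction}\label{sec:intro}

A table of measured distances may contain entries that are simply wrong. If the
other entries are exact, it makes sense to look for points that reproduce as
much of the table as possible and to ignore the size of each discrepancy.

When the repaired table only has to be a metric, this question goes back to
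Gilbert and Jain~\cite{gilbertjain} and Fan, Raichel, and Van
Buskirk~\cite{fanmvd}, and Cohen-Addad et al.~\cite{cohenmetric} approximate it
within $O(\log n)$. Bentert et al.~\cite{bentert} introduce the Euclidean
version, \emph{Euclidean Metric Violation Distance} (EMVD), and prove strong
NP-hardness already on the line.

An instance consists of a dimension $d\ge1$ and a symmetric matrix
$A\in\Q_{\ge0}^{n\times n}$ with zero diagonal, written with $L$ bits. A
\emph{configuration} is any tuple $X=(x_i)_{i\in[n]}$ of points in $\R^d$, not
necessarily distinct. Its cost and the optimum are
\[
 \err(X)=\bigl|\{\{i,j\}:\|x_i-x_j\|^2\ne A_{ij}\}\bigr|,
 \qquad \OPT=\min_X\err(X).
\]
For $U\subseteq[n]$, we write $\err_U(X)$ for the number of violated pairs
inside $U$. Time is measured in bit operations. An output coordinate is a real
algebraic number, specified by an integer polynomial and a rational interval
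isolating one of its roots.

Two approximation schemes are known. Fan~\cite{fan} gives a deterministic
efficient polynomial-time approximation scheme (EPTAS). Independently, Bhore,
Dey, de Mesmay, and Newman~\cite{bhore} give a randomized scheme whose running
time is polynomial for fixed $d$ and $\eps$. Both first obtain an additive
approximation. To handle a small optimum, both then search for an affine
subspace that holds almost all optimal points and whose proper subspaces hold
far fewer, and both recurse on what remains.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{fan}.

\begin{theorem}[Deterministic EPTAS; Fan~\cite{fan}]\label{thm:main}
For some computable function $f$ and some absolute constant $C$, a deterministic
algorithm takes any EMVD instance and any $0<\eps\le1$ and finds a configuration
of cost at most $(1+\eps)\OPT$ within $f(d,\eps)(n+L)^C$ bit operations.
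\end{theorem}

No general position assumption is made. Beyond elementary facts, the proof
relies only on polynomial-time linear programming and on real quantifier
elimination for formulas of bounded size. It dispenses with the hierarchy of
concentration thresholds, the enumeration of subspaces, the auxiliary inner
product problem, and the recursion tree of~\cite{fan}. It also needs no
predicate compression, canonical local placements, or VC theory.

\subsection{Technical overview}

\paragraph{Additive approximation.}
Following Cohen-Addad et al.~\cite{cohenaddad}, we shrink the domain of each
point to a short list. The lists come from the labels of Bhore et
al.~\cite[Section~3]{bhore}, which record distances to a sample and membership
in affine hulls of its subsets. We choose from the lists by the method of Arora,
Karger, and Karpinski~\cite{akk}. Bhore et al.\ locate the sample by visiting
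every cell of an arrangement, so their exponent depends on $d$ and $\eps$. We
observe that approximate sign patterns suffice, and that a single lemma on nets
both enumerates these patterns and derandomizes the sample. That lemma is a
variant of Fan's universal sample family~\cite{fan}. As there, pairwise
independence is combined with a cover of space by boundedly many cells, which we
obtain from Clarkson's sampling argument~\cite{clarkson}. We prove all of these
ingredients in the form needed.

\paragraph{From additive to multiplicative error.}
The main new idea is to commit to the distances to just one point at a time.
Among any $m$ points in $\R^d$ there is a \emph{central} one, meaning that every
hyperplane avoiding it avoids at least $m/(d+1)$ of the points. We take a
central point of the additive solution as the pivot. Two positions at different
distances from the pivot then have different distances to a $1/(d+1)$ fraction
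of that solution, however degenerate it is. When the optimum is small, a nearly
best response to the additive solution therefore gets the distance to the pivot
right, except at points with many errors in the optimum. Those points can pay
for their own misplacement, as in the work of Karpinski and Schudy~\cite{ks} and
in Fan's voting analysis. After $d+1$ affinely independent pivots, every
position is determined.

\medskip
Section~\ref{sec:scheme} states the algorithm, supplies its subroutines, and
proves Theorem~\ref{thm:main}.

\section{A deterministic EPTAS without recursion}\label{sec:scheme}

\paragraph{Problem formulation.}
A \emph{flat} is an affine subspace, and $\aff P$ is the affine hull of $P$,
with $\aff\varnothing=\varnothing$. We use two basic properties of Euclidean
space.
\begin{itemize}
\item[(G1)] The function $y\mapsto\|x-y\|^2-\|x'-y\|^2$ is affine, so the points
equidistant from $x$ and $x'$ form a flat. Hence, if $x$ and $x'$ have the same
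distance to each point of $P$, they have the same distance to each point of
$\aff P$. If moreover one of them lies in $\aff P$, then $x=x'$.
\item[(G2)] Two finite indexed families in $\R^d$ with the same pairwise
distances differ by an isometry of $\R^d$.
\end{itemize}
A \emph{state} consists of an affinely independent set $Q\subseteq\R^d$ of
\emph{pivots} and a configuration $Z$. It defines domains and a set of
\emph{active} indices,
\begin{equation}\label{eq:state}
 K_i=\{x\in\R^d:\|x-q\|=\|z_i-q\|\text{ for all }q\in Q\},
 \qquad U=\{i:z_i\notin\aff Q\}.
\end{equation}
Put $m=|U|$. A configuration $X$ is \emph{admissible} if $x_i\in K_i$ for all
$i$, and $\OPT(Q,Z)$ denotes the least cost of an admissible configuration.

By (G1), $K_i=\{z_i\}$ for $i\notin U$, whereas $K_i$ is disjoint from $\aff Q$
for $i\in U$. Also by (G1), a pair with an inactive endpoint has the same length
in all admissible configurations. Thus $\err(X)-\err_U(X)$ is constant over
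admissible $X$.

\paragraph{High-level idea.}
With no pivots, every configuration is admissible. Each round adds one pivot. We
show that the round either finds a configuration of cost close to $\OPT(Q,Z)$ or
barely increases $\OPT(Q,Z)$. The algorithm cannot tell which has happened, so
it keeps the best configuration it has seen.

\paragraph{Algorithm.}
Decreasing $\eps$ by at most a factor of two, assume that $1/\eps$ is an
integer. The parameters are the same in every round:
\begin{equation}\label{eq:parameters}
 D=d+3,\qquad \alpha=\frac{\eps}{2D},\qquad
 \eta=\frac{\alpha}{40D},\qquad \delta=\frac{\alpha\eta^2}{3D^2}.
\end{equation}
The \emph{local cost} of placing an active index $i$ at $x$ against a
configuration $Y$ is
\[
 c_i(x,Y)=\bigl|\{j\in U:\|x-y_j\|^2\ne A_{ij}\}\bigr|.
\]
The term $j=i$ is included. It contributes zero when $x=y_i$, so
$\sum_{i\in U}c_i(y_i,Y)=2\err_U(Y)$.

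\begin{algorithm}[!ht]
\caption{Repair by central pivots}\label{alg:main}
\begin{algorithmic}[1]
\State $Q\gets\varnothing$, $Z\gets(0,\ldots,0)$
  \Comment{$K_i$, $U$, $m$ refer to the current state}
\While{$U\ne\varnothing$}
  \State Record an admissible $Y$ with $\err(Y)\le\OPT(Q,Z)+\delta m^2$.
    \Comment{Lemma~\ref{lem:additive}}
  \State For $i\in U$, find $z_i'\in K_i$ with
    $c_i(z_i',Y)\le\min_{x\in K_i}c_i(x,Y)+\eta m$.
    \Comment{Lemma~\ref{lem:candidates}}
  \State For $i\notin U$, put $z_i'=z_i$.
  \State Find a central point $q$ of $(y_i)_{i\in U}$.
    \Comment{Lemma~\ref{lem:central}}
  \State $(Q,Z)\gets(Q\cup\{q\},Z')$
\EndWhile
\State Record $Z$, and \Return the cheapest recorded configuration.
\end{algorithmic}
\end{algorithm}

The new pivot belongs to the domain of an active index, so it lies outside
$\aff Q$. The pivots therefore stay affinely independent, and
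Algorithm~\ref{alg:main} stops after at most $d+1$ rounds.
Sections~\ref{sec:algebra}--\ref{sec:additive} compute $Y$ and $Z'$,
Section~\ref{sec:pivots} analyzes a round, and Section~\ref{sec:proof} finishes
the proof.

\subsection{Exact algebraic computation}\label{sec:algebra}

A subset of $\R^a$ is \emph{$c$-succinct} if it is given by a first-order
formula over the reals with at most $c$ variables, atoms, and logical symbols,
whose polynomials have degree at most $c$ and integer coefficients of at most
$cL$ bits. A point is $c$-succinct if each coordinate is given, in at most $cL$
bits, by a polynomial of degree at most $c$ and an isolating interval. The
standard algorithms for quantifier elimination, sample points, and root
isolation give the following; see~\cite{bpr96}
and~\cite[Chapters~10, 13, and~14]{bprbook}.

\begin{fact}\label{fact:qe}
There is a computable function $g$ such that, given a $c$-succinct set, one can
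find a quantifier-free $g(c)$-succinct description of it, decide whether it is
empty, and otherwise find a $g(c)$-succinct point in it. This takes time
$g(c)L^{O(1)}$ with an absolute exponent.
\end{fact}

Call a quantity \emph{bounded} if it is at most a computable function of $d$ and
$\eps$. We say \emph{succinct} for $c$-succinct with bounded $c$, and
\emph{efficient} for a deterministic running time of the form in
Theorem~\ref{thm:main}. In each algorithmic lemma below, the accuracy is the
reciprocal of a bounded positive integer, and the bounds for the output are
computable from those for the input.

A succinct formula may mention boundedly many succinct points: quantify over
their coordinates and impose the defining polynomials and intervals. In
particular, for succinct points we can efficiently test affine dependence and
evaluate costs, one pair at a time.

\subsection{Deterministic sampling}\label{sec:sampling}

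We use the hash family of Carter and Wegman~\cite{cw}. Given $N,s\ge1$, take a
prime $p$ with $sN\le p\le2sN$. The family $\mathcal F(N,s)$ has one sample
$J=(j_1,\ldots,j_s)\in[N]^s$ for each pair $u,v\in\{0,\ldots,p-1\}$, namely
\[
 j_\nu=1+\bigl(((u+\nu v)\bmod p)\bmod N\bigr).
\]
Thus there are at most $4s^2N^2$ samples. In a uniformly random one, the entries
are pairwise independent, and each entry takes each value with probability
within $1/p$ of $1/N$. For any $\psi:[N]\to\{0,1\}$, the sample mean has
variance at most $1/(4s)$ and bias at most $N/p\le1/s$. Hence
\begin{equation}\label{eq:sampling}
 \E\left|\frac1s\sum_{\nu=1}^s\psi(j_\nu)-\frac1N\sum_{j=1}^N\psi(j)\right|
 \le\frac2{\sqrt s}.
\end{equation}

Let $\ell_1,\ldots,\ell_N$ be linear forms on $\R^a$, possibly zero or repeated.
Signs take values in $\{-,0,+\}$. Call $J$ a \emph{$\gamma$-net} if any two
points that give the same sign to $\ell_j$ for every $j\in J$ give the same sign
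to all but at most $\gamma N$ of the $N$ forms.

\begin{lemma}[Nets for signs]\label{lem:net}
For $a\ge1$ and $0<\gamma\le1$ there is a computable $s=s(a,\gamma)$ such that,
for any $N$ linear forms on $\R^a$, a random sample from $\mathcal F(N,s)$ is a
$\gamma$-net with probability at least $1-\gamma$.
\end{lemma}

\begin{proof}
Choose $t>a^2$ so large that $M=(3(t+a))^{a^2}$ satisfies
$M(1-\gamma/3)^{t-a^2}<1$.

\step{Covering by cells.}
We claim that $\R^a$ is covered by at most $M$ sets, on each of which all but at
most $\gamma N/3$ forms have constant sign. List $t$ forms drawn independently
and uniformly, followed by the $a$ coordinate forms. Whenever $a-1$ listed forms
have a line as their common kernel, call the two unit vectors on that line
\emph{directions}. A \emph{cell} is the set of strictly positive combinations of
some set of at most $a$ directions, the empty set giving $\{0\}$. A form
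\emph{crosses} the cell if it is positive on one of these directions and
negative on another. Otherwise its sign is constant on the cell.

Every point $z$ lies in a cell crossed by no listed form. Indeed, consider the
cone on which each listed form is zero or has the same sign as at $z$. This
polyhedral cone lies in an orthant, so it is generated by its extreme rays, and
these are spanned by directions. By Carath\'eodory's theorem, $z$ is a strictly
positive combination of at most $a$ of them.

A direction is named by $a-1$ positions in the list and the sign of its first
nonzero coordinate. So there are at most $M$ possible names of cells, each
involving at most $a^2$ draws. Fix a name and condition on those draws. If they
define a cell crossed by more than $\gamma N/3$ forms, the other draws miss all
these forms with probability at most $(1-\gamma/3)^{t-a^2}$. By the union bound,
for some list every such cell is crossed by a listed form. The cells crossed by
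no form of this list prove the claim.

\step{Separating the cells.}
Fix this cover. For each pair of its cells, consider the set $I$ of indices
whose forms have constant but different signs on the two cells. If
$|I|\ge\gamma N/3$, then \eqref{eq:sampling} and Markov's inequality show that
$J$ misses $I$ with probability at most $6/(\gamma\sqrt s)$. For
$\sqrt s\ge6M^2/\gamma^2$, the sample meets all such sets with probability at
least $1-\gamma$. In that event it is a $\gamma$-net: if two points differ in
more than $\gamma N$ signs, then cells containing them have $|I|>\gamma N/3$, so
the points differ in a sampled sign.
\end{proof}

\begin{lemma}[Candidate points]\label{lem:candidates}
Given succinct sets $K,E_1,\ldots,E_N\subseteq\R^a$ and an accuracy $\gamma$, one
can list succinct points of $K$ with the following property. For every
$\xi^*\in K$, some listed point lies in all but at most $\gamma N$ of the sets
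$E_j$ that contain $\xi^*$. The time is $(N+L)^{O(1)}$ up to a bounded factor.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:qe}, for some bounded $c$, membership in each $E_j$ is
determined by the signs of $c$ polynomials of degree at most $c$. Regard these
$cN$ polynomials as linear forms in the $a'=\binom{a+c}{c}$ monomials, and let
$s=s(a',\gamma/(2c))$. For each sample in $\mathcal F(cN,s)$ and each of the
$3^s$ assignments of signs to the sampled polynomials, use Fact~\ref{fact:qe} to
list a point of $K$ with those signs, if there is one.

By Lemma~\ref{lem:net}, some sample is a $\gamma/(2c)$-net. The point listed for
this sample and the signs of $\xi^*$ differs from $\xi^*$ in at most $\gamma N$
of the $cN$ signs, and hence in at most $\gamma N$ memberships.
\end{proof}

This lemma supplies the points $z_i'$ of Algorithm~\ref{alg:main}. Apply it with
$\gamma=\eta$, $K=K_i$, and $E_j=\{x:\|x-y_j\|^2=A_{ij}\}$ for $j\in U$, and
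take the listed point of least local cost.

\subsection{Deterministic additive approximation}\label{sec:additive}

In this subsection $U$ is any set of $m\ge1$ indices, identified with $[m]$. We
begin with finite domains, using the method of~\cite{akk}.

\begin{lemma}[Choosing from lists]\label{lem:lists}
Let $b$ be bounded, and let each $i\in U$ have a nonempty list $\Lambda_i$ of at
most $b$ succinct points. For any accuracy $\gamma$, one can efficiently
minimize $\err_U$ over $\prod_i\Lambda_i$ up to an additive error $\gamma m^2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the polytope of vectors
$w=(w_{ix})_{i\in U,\,x\in\Lambda_i}\ge0$ with $\sum_xw_{ix}=1$ for every $i$.
Its vertices are the choices from the lists. Put $G_{ix,jy}=1$ if $i<j$ and
$\|x-y\|^2\ne A_{ij}$, and $G_{ix,jy}=0$ otherwise. A vertex $w$ then costs
$w^\top Gw$. This expression is affine in each block $(w_{ix})_x$, so any
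$w\in\Delta$ can be rounded to a vertex, block by block, without increasing it.

For a vector $r$, the function $\Phi_r(w)=w^\top r+\|Gw-r\|_1$ can be minimized
over $\Delta$ by linear programming. Since the entries of $w$ lie in $[0,1]$,
\begin{equation}\label{eq:lp}
 w^\top Gw\le\Phi_r(w)\le w^\top Gw+2\|Gw-r\|_1.
\end{equation}
Let $s=(4b/\gamma)^2$. For each sample in $\mathcal F(m,s)$ and each choice of
list elements for its $s$ entries, let $r$ be $m/s$ times the sum of the $s$
corresponding columns of $G$. Minimize $\Phi_r$ and round the minimizer. Return
the best vertex found.

Let $w^*$ be an optimal vertex, so that $Gw^*$ is a sum of $m$ columns, one for
each index. Apply \eqref{eq:sampling} to each of the at most $bm$ rows. For some
sample, the list elements chosen by $w^*$ give
$\|Gw^*-r\|_1\le2bm^2/\sqrt s=\gamma m^2/2$. For this $r$, \eqref{eq:lp} bounds
the cost of the rounded minimizer by
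$\Phi_r(w^*)\le(w^*)^\top Gw^*+\gamma m^2$.
\end{proof}

The labels in the next proof, and the reason they preserve distances, are due to
Bhore et al.~\cite{bhore}.

\begin{lemma}[Additive approximation]\label{lem:additive}
Given nonempty succinct sets $K_i\subseteq\R^d$ for $i\in U$ and an accuracy
$\delta$, one can efficiently find succinct points $y_i\in K_i$ that minimize
$\err_U$ over $\prod_iK_i$ up to an additive error $\delta m^2$.
\end{lemma}

\begin{proof}
Put $\gamma=\delta/4$ and $s=s(d+1,\gamma)$.

\step{Constructing the lists.}
Do the following for each sample in $\mathcal F(m,s)$, with $S\subseteq U$ its
set of entries. A \emph{label} is a pair $\lambda=(R,\mathcal T)$, where
$R\subseteq S$ and $\mathcal T$ is a family of subsets of $S$. The number $b$ of
labels is bounded. For a placement $\xi\in(\R^d)^S$ of the sample, let
$F_i^\lambda(\xi)$ be the set of $x\in K_i$ such that
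\[
 \|x-\xi_j\|^2=A_{ij}\ \text{ for all }j\in R,
 \qquad x\in\aff\{\xi_j:j\in T\}\ \text{ for all }T\in\mathcal T.
\]
For $i,j\in U$ and labels $\lambda,\mu$, let $E_{ij}^{\lambda\mu}$ be the set of
$\xi$ for which $F_i^\lambda(\xi)$ and $F_j^\mu(\xi)$ are nonempty and
\[
 \|x-y\|^2=A_{ij}\quad
 \text{for all }x\in F_i^\lambda(\xi)\text{ and }y\in F_j^\mu(\xi).
\]
Apply Lemma~\ref{lem:candidates} to these $b^2m^2$ succinct sets, with
$K=(\R^d)^S$ and accuracy $\gamma/b^2$. For each listed $\xi$, form $\Lambda_i$
by taking one succinct point from every nonempty $F_i^\lambda(\xi)$. This list
is nonempty because the label $(\varnothing,\varnothing)$ gives $K_i$. Run
Lemma~\ref{lem:lists} on these lists with accuracy $\gamma$. Return the best
result over all samples and all $\xi$. The whole procedure is efficient.

\step{A good sample exists.}
Fix an optimal $X\in\prod_iK_i$, and put
\[
 \Gamma_i=\{j\in U:\|x_i-x_j\|^2=A_{ij}\},\qquad
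 W_i=\aff\{x_j:j\in S\cap\Gamma_i\}.
\]
Let $e_i$ count the $j\in\Gamma_i$ with $x_j\notin W_i$. The affine functions
$h$ on $\R^d$ form a vector space of dimension $d+1$. For a fixed $i$, define
linear forms on this space by $\ell_j(h)=h(x_j)$ for $j\in\Gamma_i$ and
$\ell_j=0$ otherwise. These forms do not depend on the sample.

A real vector space is not a finite union of proper subspaces, so some $h$
vanishes on $W_i$ and at no $x_j$ outside $W_i$. This $h$ and the zero function
give the same sign to every sampled form, and different signs to exactly $e_i$
forms. By Lemma~\ref{lem:net}, $e_i\le\gamma m$ with probability at least
$1-\gamma$, and so $\E e_i\le2\gamma m$. Fix a sample with
$\sum_ie_i\le2\gamma m^2$. Call a pair $\{i,j\}$ \emph{visible} if $X$ satisfies
it, $x_j\in W_i$, and $x_i\in W_j$. All but at most $\err_U(X)+2\gamma m^2$
pairs are visible.

\step{Bounding the error.}
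Let $\xi^*=(x_j)_{j\in S}$. Give $i$ the label
$\lambda_i=(S\cap\Gamma_i,\mathcal T_i)$, where $\mathcal T_i$ consists of all
$T\subseteq S$ with $x_i\in\aff\{x_j:j\in T\}$. Then
$x_i\in F_i^{\lambda_i}(\xi^*)$. By (G1), every point of this set has the same
distances as $x_i$ to the points of $W_i$.

Let $\{i,j\}$ be visible, $x\in F_i^{\lambda_i}(\xi^*)$, and
$y\in F_j^{\lambda_j}(\xi^*)$. Since $x_j\in W_i$, we have
$S\cap\Gamma_i\in\mathcal T_j$, which forces $y\in W_i$. Using first $y\in W_i$
and then $x_i\in W_j$, we get
\[
 \|x-y\|^2=\|x_i-y\|^2=\|x_i-x_j\|^2=A_{ij}.
\]
Thus $\xi^*\in E_{ij}^{\lambda_i\lambda_j}$ for every visible pair. Some listed
$\xi$ lies in all but at most $\gamma m^2$ of these sets. For that $\xi$, choose
from $\Lambda_i$ the point taken for $\lambda_i$ if there is one, and any point
otherwise. This choice costs at most $\err_U(X)+3\gamma m^2$, so
Lemma~\ref{lem:lists} returns a choice of cost at most $\err_U(X)+4\gamma m^2$.
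\end{proof}

Applied to the domains \eqref{eq:state}, with $y_i=z_i$ for $i\notin U$, this
gives the configuration $Y$ of Algorithm~\ref{alg:main}, because $\err-\err_U$
is constant on admissible configurations.

\subsection{Central pivots and best responses}\label{sec:pivots}

A member $q$ of a family $(y_j)_{j\in U}$ is \emph{central} if every flat that
avoids $q$ avoids $y_j$ for at least $|U|/(d+1)$ indices $j\in U$.

\begin{lemma}[Central points]\label{lem:central}
Every nonempty finite family of points in $\R^d$ has a central member. For
succinct points, one can be found efficiently.
\end{lemma}

\begin{proof}
Repeatedly remove a maximal affinely independent subfamily of the remaining
points until none are left. This splits $U$ into at least $|U|/(d+1)$ groups.
Let $q$ be a point of the last group. By maximality, $q$ lies in the affine hull
of every group. A flat avoiding $q$ therefore avoids a point of every group.
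\end{proof}

Now fix a state $(Q,Z)$ with $m\ge1$. The next lemma says that configurations
sharing most distances share most points, up to isometry. Like the anchor
argument of~\cite{fan}, it chooses anchors greedily, but it assumes nothing
about how the points are spread.

\begin{lemma}[Alignment]\label{lem:align}
Let $\beta>0$, and let $X$ and $Y$ be admissible configurations that give
different lengths to at most $\beta^2m^2$ pairs in $U$. Then some isometry
$\varphi$ fixes every pivot and satisfies $\varphi(x_i)=y_i$ for all but at most
$(d+3)\beta m$ indices $i\in U$.
\end{lemma}

\begin{proof}
Call these pairs \emph{conflicts}, and call $i\in U$ \emph{light} if it is in at
most $\beta m$ conflicts. At most $2\beta m$ indices are not light. Let $R$ be a
maximal set of light indices such that no two are in conflict and the points
$x_r$, $r\in R$, together with the pivots are affinely independent. Then
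$|R|\le d+1$. By admissibility and (G2), some isometry $\varphi$ fixes the
pivots and sends $x_r$ to $y_r$ for all $r\in R$.

Suppose $i\notin R$ is light and has no conflict with $R$. Then $\varphi(x_i)$
and $y_i$ have the same distance to each point of $P=Q\cup\{y_r:r\in R\}$, and
$\varphi(x_i)\in\aff P$ by maximality. Hence $\varphi(x_i)=y_i$ by (G1). This
leaves at most $2\beta m+(d+1)\beta m$ exceptions.
\end{proof}

\begin{lemma}[One round]\label{lem:round}
The objects $Y$, $Z'$, and $q$ computed in a round of Algorithm~\ref{alg:main}
satisfy
\[
 \min\bigl\{\err(Y),\ \OPT(Q\cup\{q\},Z')\bigr\}\le(1+\alpha)\OPT(Q,Z).
\]
\end{lemma}

\begin{proof}
Let $X$ be an optimal admissible configuration, and put
$k=\err_U(X)\le\OPT(Q,Z)$. If $\delta m^2\le\alpha k$, then
$\err(Y)\le(1+\alpha)\OPT(Q,Z)$. So assume that
\begin{equation}\label{eq:small}
 k<\frac{\delta m^2}{\alpha}=\frac{\eta^2m^2}{3D^2}.
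\end{equation}
A pair with different lengths in $X$ and $Y$ is violated by at least one of
them. Thus $U$ contains at most $2k+\delta m^2\le(\eta/D)^2m^2$ such pairs. An
isometry fixing the pivots preserves admissibility and cost. By
Lemma~\ref{lem:align}, we may therefore assume that $x_j=y_j$ for all but at
most $\eta m$ indices $j\in U$. Since $x_i\in K_i$, the choice of $z_i'$ gives
\begin{equation}\label{eq:response}
 c_i(z_i',Y)\le c_i(x_i,Y)+\eta m\qquad(i\in U).
\end{equation}

\step{Few distances to the pivot are wrong.}
Let $B=\{i\in U:\|z_i'-q\|\ne\|x_i-q\|\}$, and let $i\in B$. The flat of points
equidistant from $z_i'$ and $x_i$ avoids the central point $q$, so it avoids at
least $m/D$ of the points $y_j$, $j\in U$. For each such $j$, at least one of
$z_i'$ and $x_i$ is not at squared distance $A_{ij}$ from $y_j$. Hence
\[
 \frac mD\le c_i(z_i',Y)+c_i(x_i,Y)\le2c_i(x_i,Y)+\eta m
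 \le2c_i(x_i,X)+3\eta m.
\]
As $3\eta\le1/(2D)$, it follows that $c_i(x_i,X)\ge m/(4D)$. The local costs
$c_i(x_i,X)$ sum to $2k$ over $U$, so by \eqref{eq:small},
\begin{equation}\label{eq:few}
 |B|\le\frac{8Dk}{m}\le\eta m.
\end{equation}

\step{Accepting them is cheap.}
Starting from $X$, move the indices $i\in B$ from $x_i$ to $z_i'$, one at a
time. Each intermediate configuration $\widetilde X$ is admissible, and by
\eqref{eq:few} it differs from $Y$ on at most $2\eta m$ indices. By
\eqref{eq:response}, moving $i$ in $\widetilde X$ raises the cost by at most
\[
 c_i(z_i',\widetilde X)-c_i(x_i,\widetilde X)
 \le c_i(z_i',Y)-c_i(x_i,Y)+4\eta m\le5\eta m.
\]
Here the term $j=i$ can only enlarge the left side, because
$\widetilde x_i=x_i$ before the move. The total increase is at most
$5\eta m|B|\le40D\eta k=\alpha k$.

In the final configuration, every index $i$ has the same distances as $z_i'$ to
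the old pivots and to $q$. This configuration is therefore admissible for the
new state, and it costs at most $\OPT(Q,Z)+\alpha k\le(1+\alpha)\OPT(Q,Z)$.
\end{proof}

\subsection{Proof of the EPTAS}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the minimum of $\OPT(Q,Z)$ and the costs of all configurations recorded
so far. Initially it equals $\OPT$. By Lemma~\ref{lem:round}, each round
multiplies it by at most $1+\alpha$. When the loop ends, $Z$ is the only
admissible configuration, so this minimum is the cost of the output. That cost
is at most
\[
 (1+\alpha)^{d+1}\OPT\le e^{\eps/2}\OPT\le(1+\eps)\OPT.
\]

\step{Running time.}
Suppose the points of $Q$ and $Z$ are $c$-succinct. Each domain in
\eqref{eq:state} mentions at most $d+2$ of them, so it is succinct. By
Lemmas~\ref{lem:candidates}, \ref{lem:additive}, and~\ref{lem:central}, the
round takes time $c'(n+L)^{O(1)}$ and produces $c'$-succinct points, where $c'$
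is computable from $c$, $d$, and $\eps$, and the exponent is absolute. The
passage from $c$ to $c'$ occurs at most $d+1$ times. Hence all coordinates have
bounded degree and at most a bounded multiple of $L$ bits, and the total time is
$f(d,\eps)(n+L)^C$.
\end{proof}

\section*{Conclusion}
Central pivots reduce the multiplicative approximation of EMVD to at most $d+1$
additive approximations, each followed by one pass of best responses. The
additive accuracy required is $\delta=\Theta(\eps^3/d^7)$, whereas the reduction
in~\cite{fan} uses an accuracy exponentially small in $d$. We have not tried to
optimize $f$ or the exponent $C$. It would be interesting to know how small $f$
can be made.

\section*{AI statement}
The proofs and the text of this paper were produced by Claude (Anthropic).

\end{document}
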